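\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{combelow}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Introtheorem}{Theorem}
\newtheorem*{stardefinition}{Definition}
\newtheorem*{startheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\eps}{\epsilon}
\newcommand{\Marcut}{M\u arcu\cb{t}}

\begin{document}
\title{Rigidity around Poisson submanifolds by Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \Marcut's rigidity theorem around compact Poisson submanifolds, and with it of Conn's
linearization theorem. The equation for a Poisson map loses no derivatives in suitable norms, so a Picard iteration
replaces the Nash--Moser method. The proof works in the full generality of the theorem, and it lowers the required
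closeness of the Poisson structures from $C^p$, with $p=7(\lfloor\dim M/2\rfloor+5)$, to $C^1$, which is optimal.
\end{abstract}
\maketitle

\section*{Introduction}

A \textbf{Poisson structure} on a manifold $M$ is a bivector field $\pi\in\X^2(M)$ whose bracket $\{f,g\}:=\pi(df,dg)$
satisfies the Jacobi identity. The flows of the \textbf{Hamiltonian} vector fields $\{f,\cdot\}$ sweep out the
\textbf{symplectic leaves}, and a submanifold to which all these vector fields are tangent is a \textbf{Poisson
submanifold}. The rules $df\mapsto\{f,\cdot\}$ and $[df,dg]=d\{f,g\}$ make $T^*M$ into a Lie algebroid.

Conn \cite{Conn} proved, by the Nash--Moser method, that a Poisson structure is linearizable around a zero whose isotropy
Lie algebra is semisimple of compact type. Crainic and Fernandes \cite{CF} found a geometric proof, which Crainic and
\Marcut\ \cite{CM} extended to symplectic leaves. \Marcut\ \cite{Mar} then derived these results from a single theorem
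about Poisson submanifolds, which involves the following notion.

\begin{stardefinition}[\cite{Mar}]
Let $N\subset M$ be a compact submanifold. We say that $\pi$ is $C^p$-$C^1$-\textbf{rigid around} $N$ if $N$ has
arbitrarily small open neighborhoods $U$ with the following property. For each open $O$ with $N\subset
O\subset\overline{O}\subset U$, one can assign to every Poisson structure $\tpi$ in some compact-open $C^p$-neighborhood
of $\pi|_U$ a map $\psi_{\tpi}:\overline{O}\to M$, in such a way that:
\begin{itemize}
\item $\psi_{\tpi}$ extends to an embedding of a neighborhood of $\overline{O}$, and is a Poisson diffeomorphism from
$(O,\pi)$ to $(\psi_{\tpi}(O),\tpi)$;
\item $\psi_{\pi}=\Id$, and $\psi_{\tpi}\to\Id$ in the $C^1$-topology as $\tpi\to\pi$ in the $C^p$-topology.
\end{itemize}
\end{stardefinition}

We give a new proof of the main theorem of \cite{Mar}, in a sharper form:

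\begin{Introtheorem}\label{Thm_main}
Let $(M,\pi)$ be a Poisson manifold. Assume that $T^*M$ is the Lie algebroid of a Hausdorff Lie groupoid $\G$ whose
$s$-fibers are compact and have zero second de Rham cohomology. Let $N\subset M$ be a compact Poisson submanifold. Then:
\begin{enumerate}[(a)]
\item $\pi$ is $C^1$-$C^1$-rigid around $N$, and hence $C^p$-$C^1$-rigid for every $p\geq1$;
\item if $\tpi$ is a Poisson structure defined near $N$ and $j^1\tpi|_N=j^1\pi|_N$, then $\pi$ and $\tpi$ are isomorphic
near $N$, by a diffeomorphism whose first jet along $N$ is that of the identity.
\end{enumerate}
\end{Introtheorem}

In \cite{Mar}, part (a) is proved for $p=7(\lfloor\dim M/2\rfloor+5)$ by a Nash--Moser scheme, and part (b) needs in
addition the formal equivalence theorem of \cite{MarFormal}. Abstract Nash--Moser theorems for problems of this kind were
developed in \cite{MZ,MMZ,Wang}. Fernandes and \Marcut\ \cite{FM} gave a geometric proof of the equivalence in (b) when the
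fibers of the groupoid are also simply connected; for the general case they rely on \cite{Mar}. We know of no earlier
proof of (a), or of (b) in general, that avoids the Nash--Moser method.

Both parts follow from one statement. Fix a closed embedding $M\subset\R^m$. It turns multivector fields and maps into $M$
into vector-valued functions, and we write $\|\cdot\|_{C^1}$ for the supremum of such a function and of its gradient. A
subset of $M$ is \textbf{invariant} if it is a union of leaves.

\begin{Introtheorem}\label{Thm_tech}
Let $(M,\pi)$ be as in Theorem \ref{Thm_main}, and let $U\subset M$ be open, invariant and relatively compact. There are
$\delta,C>0$ such that to every compactly supported $Z\in\X^2(M)$ with $\|Z\|_{C^1}<\delta$ one can assign a smooth map
$\psi:U\to M$ with the following properties, for every leaf $S\subset U$:
\begin{enumerate}[(i)]
\item $\|\psi-\Id\|_{C^1}\leq C\|Z\|_{C^1}$;
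\item if $j^1Z|_S=0$, then $j^1\psi|_S=j^1\Id|_S$;
\item if $\pi+Z$ is Poisson near $\psi(S)$, then $d\psi(\pi_y)=(\pi+Z)_{\psi(y)}$ for all $y\in S$.
\end{enumerate}
\end{Introtheorem}

\noindent\textbf{Organization.} Section \ref{sec_reduction} deduces Theorem \ref{Thm_main} from Theorem \ref{Thm_tech} by
cutting off. Section \ref{sec_remarks} contains applications and shows that $p=1$ is optimal. Theorem \ref{Thm_tech} is
proved in section \ref{sec_proof}, using two lemmas on groupoids that are proved in the appendix. Apart from basic
differential topology and Lie groupoid theory, we quote only the Sobolev embedding theorem and the $L^q$ Hodge theorem on a
closed manifold. No result of \cite{Mar} is used.

\medskip
\noindent\textbf{About the proof.} Suppose for a moment that $M$ is a vector space and $\pi$ is linear. The map $\Id+X$ is
Poisson from $\pi$ to $\pi+Z$ exactly when
\[d_\pi X+\{X,X\}-Z\circ(\Id+X)=0,\]
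where $d_\pi$ is the Poisson differential and $\{X,X\}$ is the matrix of brackets of the components of $X$. A homotopy
operator for $d_\pi$ gains one derivative, but only in the directions of the Hamiltonian vector fields $H_i$ of the
coordinates. The term $\{X,X\}$ seems to cost one derivative in every direction. However,
\[\{f,g\}=\sum_i\partial_if\,H_ig=-\sum_i\partial_ig\,H_if,\]
so we may choose which factor is differentiated along $H_i$. We always choose the factor that already carries the most
derivatives. Then the derivative spent is the one that the homotopy operator returns, and Picard iteration converges. Its
limit solves a projection of the equation, and the Jacobi identity shows that it solves the whole equation.

Several ingredients are borrowed. The construction of homotopy operators by Hodge theory on the $s$-fibers is due to
\Marcut\ \cite{Mar}; we estimate them in norms that retain the derivative they gain. Solving a projected equation and
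removing the remainder with a Bianchi identity is the method of Kuranishi \cite{Kur}, and of Nijenhuis and Richardson
\cite{NR} for homomorphisms of finite-dimensional Lie algebras (see also \cite{CSS}). The precedent for avoiding
Nash--Moser by rewriting the nonlinear term, and for obtaining smoothness from estimates whose leading constant does not
depend on the order, is G\"unther's work on isometric embeddings \cite{Gun}.

\section{Proof of the rigidity theorem (Theorem \ref{Thm_tech} $\Rightarrow$ Theorem \ref{Thm_main})}\label{sec_reduction}

\subsection{Conventions}
Manifolds are Hausdorff, second countable and without boundary. The source and target of $\G$ are $s$ and $t$, and sections
of $T^*M$ correspond to right-invariant vector fields tangent to the $s$-fibers. We replace $\G$ by the open subgroupoid
formed by the components of the units in the $s$-fibers \cite{MM}. This preserves the hypotheses, and makes
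$t(s^{-1}(x))$ the leaf through $x$.

The submanifold $N$ is invariant, because it is closed and the Hamiltonian vector fields are tangent to it. By Lemma
\ref{Lemma_groupoid}, it has arbitrarily small open neighborhoods that are invariant and relatively compact. Let $U$ be any
one of them.

\subsection{Proof of part (a)}
Let $O$ be open, with $N\subset O\subset\overline{O}\subset U$. By Lemma \ref{Lemma_groupoid}, the saturation of
$\overline{O}$ is compact and has an invariant open neighborhood $O'$ with $\overline{O'}\subset U$. Choose $\chi\in
C_c^\infty(U)$ equal to $1$ on an open set $O''\supset\overline{O'}$. For a Poisson structure $\tpi$ on $U$ put
\[Z:=\chi\cdot(\tpi-\pi).\]
Then $\|Z\|_{C^1}$ is a seminorm of $\tpi-\pi$ which is continuous for the compact-open $C^1$-topology. When it is small
enough, Theorem \ref{Thm_tech} provides a map $\psi$. By (i), we may assume that $\psi(O')\subset O''$, and that $\psi$
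embeds a neighborhood of $\overline{O}$, the latter being a $C^1$-open condition. Since $\pi+Z=\tpi$ on $O''$, property
(iii) shows that $\psi:(O',\pi)\to(O'',\tpi)$ is a Poisson map. Set $\psi_{\tpi}:=\psi|_{\overline{O}}$. By (i),
$\psi_\pi=\Id$ and the assignment is continuous at $\pi$. \qed

\subsection{Proof of part (b)}
In a tubular neighborhood of $N$, choose for small $r>0$ a function $\chi_r$ with values in $[0,1]$ that equals $1$ near
$N$, is supported in the tube of radius $r$, and has gradient $O(1/r)$. On this tube $\tpi-\pi$ is $O(r^2)$ and its gradient
is $O(r)$. So $Z:=\chi_r\cdot(\tpi-\pi)$ satisfies $\|Z\|_{C^1}=O(r)$, and for some fixed $r$ Theorem \ref{Thm_tech}
provides a map $\psi$. By (ii), $j^1\psi|_N=j^1\Id|_N$. Hence $\psi$ maps a small invariant open neighborhood of $N$
diffeomorphically onto an open set on which $\pi+Z=\tpi$. By (iii), this diffeomorphism is Poisson. \qed

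\section{Remarks and applications}\label{sec_remarks}

\subsection{Fixed points}
Let $G$ be a compact Lie group with $H^2(G;\R)=0$, for instance a semisimple one. The linear Poisson structure on
$\mathfrak{g}^*$ is integrated by the action groupoid $G\ltimes\mathfrak{g}^*$, whose $s$-fibers are copies of $G$. Part
(b) with $N=\{0\}$ says that every Poisson structure with this linear part at a zero is linearizable there. For semisimple
$G$ this is Conn's theorem.

\subsection{Normal forms}
The normal form theorems around symplectic leaves \cite[Theorem 1]{Mar} and around Poisson submanifolds \cite{FM} are
obtained by applying the rigidity theorem to a local model. These deductions are unchanged, so neither theorem depends any
longer on the Nash--Moser method.

\subsection{The value $p=1$ is optimal}
Let $\pi$ be the linear structure on $\mathfrak{su}(2)^*$, and let $\chi$ be a compactly supported function on $\R$ equal to
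$1$ near $0$. The bivector $\pi_r:=(1-\chi(|\xi|/r))\,\pi$ is Poisson, because the factor is a Casimir function. It
converges uniformly to $\pi$ as $r\to0$, and vanishes near the origin. The image of a ball around $0$ under an embedding
close to the identity contains $0$. Since $\pi$ vanishes on no open set, such an embedding cannot carry $\pi$ to $\pi_r$.
So $\pi$ is not $C^0$-$C^1$-rigid around $0$.

\section{Proof of Theorem \ref{Thm_tech}}\label{sec_proof}

Constants $C$ depend only on $\pi$, on $U$ and on the auxiliary choices made below. They depend neither on $Z$ nor on the
order of differentiation $k$. Constants $C_k$ may also depend on $k$.

\subsection{Notation}
Let $y^1,\dots,y^m$ be the coordinates of $\R^m$, restricted to $M$. Let $\partial_i\in\X^1(M)$ be the orthogonal projection
of the $i$-th basis vector to $TM$, and put $H_i:=\{y^i,\cdot\}$. Since $df=\sum_i\partial_if\,dy^i$, we have
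\begin{equation}\label{EQ_bracket}
\{f,g\}=\sum_i\partial_if\,H_ig=-\sum_i\partial_ig\,H_if.
\end{equation}
For a vector-valued function $f$ we write $\partial f:=(\partial_if)_i$, $Hf:=(H_if)_i$ and $jf:=(f,\partial f)$.
Multivector fields are functions with values in $\wedge^\bullet\R^m$; for example, a bivector field $F$ has components
$F^{ab}=F(dy^a,dy^b)$. Let $\Pi_y$ be the orthogonal projection of $\wedge^\bullet\R^m$ onto $\wedge^\bullet T_yM$. The Lie
algebroid differential $d_\pi$ of $T^*M$ is given on vector fields $X$ and bivector fields $F$ by
\begin{align}
(d_\pi X)(df,dg)&=\{Xf,g\}+\{f,Xg\}-X\{f,g\},\label{EQ_d1}\\
(d_\pi F)^{abc}&=\sum_{\mathrm{cyc}}\sum_i\big(\partial_iy^a\,H_iF^{bc}-\partial_i\pi^{ab}\,F^{ic}\big),\label{EQ_d2}
\end{align}
where $\sum_{\mathrm{cyc}}$ is the sum over cyclic permutations of $a,b,c$.

\subsection{Norms and homotopy operators}
Using Lemma \ref{Lemma_groupoid}, cover $\overline{U}$ by finitely many coordinate balls $V$, each relatively compact in a
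larger ball over which $s$ is trivialized. Thus $s^{-1}(V)=V\times P$, where $P$ is a closed manifold and the units form
$V\times\{p_0\}$. Let $D_a$ and $D^\beta$ denote partial derivatives in the variable $x\in V$. Fix a metric on $P$ and an
exponent $q$ with $\dim M+1<q<\infty$. For a smooth function $u$ on $(V\cap U)\times P$, put
\[\|u\|_{k,\ell}:=\max_{|\beta|\leq k}\|D^\beta u(x,\cdot)\|_{W^{\ell,q}(P)}.\]
For a smooth function $f$ on $U$, put $\widehat{f}:=f\circ t$ and $\|f\|_{k,\ell}:=\|\widehat{f}\,\|_{k,\ell}$.

These quantities are functions of $x$. \emph{Inequalities between them are meant at each point $x\in V\cap U$, for each of the
balls $V$.} Note that $\|f\|_{0,\ell}$ at $x$ involves only the restriction of $f$ to the leaf $S_x$ through $x$.

We write $A_k\lesssim B_k$ if $A_k\leq CB_k+C_kB_{k-1}$ for all $k\geq0$, where $B_{-1}:=0$. For nondecreasing sequences this
relation is transitive. If $L=(L_x)_{x\in\overline{V}}$ is a smooth family of bounded operators
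$W^{\ell',q}(P)\to W^{\ell,q}(P)$, the Leibniz rule gives
\begin{equation}\label{EQ_Leibniz}
\|Lu\|_{k,\ell}\lesssim\|u\|_{k,\ell'}.
\end{equation}
We will use three facts.
\begin{enumerate}[(N1)]
\item $\sup_P|D^\beta\widehat{f}(x,\cdot)|\leq C\|f\|_{k,1}$ for $|\beta|\leq k$; in particular $\sup_{S_x}|f|\leq
C\|f\|_{0,1}$. This is the Sobolev embedding theorem, as $q>\dim P=\dim M$.
\item $\|Hf\|_{k,0}\lesssim\|f\|_{k,1}$. Indeed, $\widehat{H_if}$ is the derivative of $\widehat{f}$ along the right-invariant
vector field of $dy^i$. This vector field is tangent to $P$, so \eqref{EQ_Leibniz} applies.
\item The first derivatives of $\widehat{f}$ on $V\times P$ and the components of $\widehat{\partial f}$ are linear
combinations of each other, with coefficients that are smooth on $\overline{V}\times P$ and independent of $f$. This holds
because $t$ is a submersion.
\end{enumerate}

The following lemma, proved in appendix \ref{app_homotopy}, is the only place where the cohomological hypothesis enters.

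\begin{lemma}\label{Lemma_homotopy}
There are linear maps $h_1:\X^2(U)\to\X^1(U)$ and $h_2:\X^3(U)\to\X^2(U)$ such that $d_\pi h_1+h_2d_\pi=\Id$ on $\X^2(U)$, and
\[\|h_iF\|_{0,1}\leq C\|F\|_{0,0}\quad(i=1,2),\qquad\|jh_1F\|_{k,1}\lesssim\|jF\|_{k,0}.\]
\end{lemma}

\subsection{The equation}
Let $R$ be a smooth retraction onto $M$ of a neighborhood of $M$ in $\R^m$. Choose $\rho>0$ such that, for $y\in\overline{U}$
and $v\in\R^m$ with $|v|\leq\rho$, the point $R(y+v)$ is defined and $\Pi_y:T_{R(y+v)}M\to T_yM$ is invertible. Put
$\tpi:=\pi+Z$. For $X\in\X^1(U)$ with $|X|\leq\rho$, define
\[\psi(y):=R(y+X(y)),\qquad\Phi(y):=d\psi(\pi_y)-\tpi_{\psi(y)}\in\wedge^2T_{\psi(y)}M.\]
In components, $\Phi^{ab}=\{\psi^a,\psi^b\}-\tpi^{ab}\circ\psi$. We want $\Phi$ to vanish, or equivalently the bivector field
\[F(X):=\Pi\,\Phi\in\X^2(U).\]

By the chain rule,
\[\{\psi^a,\psi^b\}=\sum_{c,d}\Big(\frac{\partial R^a}{\partial y^c}\frac{\partial R^b}{\partial y^d}\Big)(y+X)\,
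\big(\pi^{cd}+H_cX^d-H_dX^c+\{X^c,X^d\}\big).\]
When $Z=0$ we have $F(0)=0$ and, by \eqref{EQ_d1}, $\frac{d}{d\tau}F(\tau X)|_{\tau=0}=d_\pi X$. Subtracting this linear
part, we obtain $F(X)=d_\pi X+Q(X)$, where
\begin{equation}\label{EQ_Q}
Q(X)=a_0(y,X)+a_1(y,X)\,HX+a_2(y,X)\,\{X,X\}-z(y,X).
\end{equation}
Here the $a_i(y,v)$ are smooth and independent of $Z$, with $a_0=O(|v|^2)$ and $a_1=O(|v|)$. The function
$z(y,v):=\Pi_yZ_{R(y+v)}$ and its first derivatives are bounded by $C\|Z\|_{C^1}$.

\begin{lemma}\label{Lemma_Q}
Let $\eps>0$ be small, and assume that $\|Z\|_{C^1}$, $\|jX\|_{0,1}$ and $\|jY\|_{0,1}$ are at most $\eps$. Then
\begin{align}
\|Q(X)-Q(Y)\|_{0,0}&\leq C\eps\|X-Y\|_{0,1},\label{EQ_Lip}\\
\|jQ(X)\|_{0,0}&\leq C\big(\|jX\|_{0,1}^2+\|Z\|_{C^1}\big),\label{EQ_low}\\
\|jQ(X)\|_{k,0}&\leq C\eps\|jX\|_{k,1}+K_k\big(\|jX\|_{k-1,1}\big),\qquad k\geq1,\label{EQ_high}
\end{align}
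where the $K_k$ are increasing functions, which may depend on $Z$ but not on $X$ or $x$.
\end{lemma}

\begin{proof}
By (N1), $|jX|,|jY|\leq C\eps$ on $U$; in particular $Q(X)$ and $Q(Y)$ are defined. Write
$\{X,X\}-\{Y,Y\}=\{X,X-Y\}+\{X-Y,Y\}$, and use \eqref{EQ_bracket} to put $H$ on $X-Y$ in both terms. Then \eqref{EQ_Q} gives
the pointwise bound
\[|Q(X)-Q(Y)|\leq C\eps\big(|X-Y|+|H(X-Y)|\big),\]
and \eqref{EQ_Lip} follows from (N2).

Now put $W:=jX$. When \eqref{EQ_Q} is differentiated, second derivatives of $X$ appear only through
\begin{align*}
\partial_iH_lX&=H_l\partial_iX+[\partial_i,H_l]X,\\
\partial_i\{X^a,X^b\}&=\sum_l\big(\partial_lX^a\,H_l\partial_iX^b-\partial_lX^b\,H_l\partial_iX^a\big)
+(\mathcal{L}_{\partial_i}\pi)(dX^a,dX^b).
\end{align*}
The second line uses both forms of \eqref{EQ_bracket}, and it is the key step: \emph{all second derivatives that occur are
components of $HW$}. Therefore
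\begin{equation}\label{EQ_jQ}
jQ(X)=b(y,W)+c(y,W)\,HW-z_0(y,X)-z_1(y,X)\,\partial X.
\end{equation}
Here $b(y,w)=O(|w|^2)$ and $c(y,w)=O(|w|)$ are smooth and independent of $Z$. The last two terms make up $-j(z(y,X))$, so
$|z_0|,|z_1|\leq C\|Z\|_{C^1}$. With (N1) and (N2), this gives \eqref{EQ_low}.

For \eqref{EQ_high}, compose \eqref{EQ_jQ} with $t$, apply $D^\beta$ with $|\beta|\leq k$, and expand. Consider first a term
in which $\widehat{W}$ and $\widehat{HW}$ are differentiated fewer than $k$ times. It is the product of a bounded coefficient,
of factors $D^\gamma\widehat{W}$, and of at most one factor $D^{\gamma}\widehat{HW}$, all with $|\gamma|<k$. By (N1) and (N2),
its $L^q$-norm is bounded by a function of $\|W\|_{k-1,1}$. The remaining terms occur for $|\beta|=k$. With subscripts $w$
and $v$ denoting derivatives in the second argument, they are, up to sign,
\[b_w\,D^\beta\widehat{W},\quad(c_w\,D^\beta\widehat{W})\,\widehat{HW},\quad c\,D^\beta\widehat{HW},\quad
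z_1\,D^\beta\widehat{\partial X},\quad(z_{0,v}+z_{1,v}\,\widehat{\partial X})\,D^\beta\widehat{X},\]
and each occurs exactly once. We have $|b_w|,|c|,|z_1|\leq C\eps$, $|c_w|\leq C$ and $\|HW\|_{0,0}\leq C\eps$. So by (N1) and
(N2), the first four have $L^q$-norm at most $C\eps\|W\|_{k,1}+C_k\|W\|_{k-1,1}$. In the fifth, (N3) expresses
$D^\beta\widehat{X}$ through the $D^\gamma\widehat{W}$ with $|\gamma|<k$, so this term too is bounded by a function of
$\|W\|_{k-1,1}$.
\end{proof}

\subsection{The Picard iteration}
Define smooth vector fields on $U$ by
\[X_0:=0,\qquad X_{n+1}:=-h_1Q(X_n).\]
By Lemma \ref{Lemma_homotopy} and \eqref{EQ_low}, there is a constant $C_*\geq1$ such that, under the hypotheses of Lemma
\ref{Lemma_Q},
\[\|jh_1Q(X)\|_{0,1}\leq C_*\big(\|jX\|_{0,1}^2+\|Z\|_{C^1}\big).\]
Put $\eps:=2C_*\|Z\|_{C^1}$. We choose $\delta$ so small that Lemma \ref{Lemma_Q} applies, and that $C\eps\leq1/2$ for $C=C_*$
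and for the finitely many constants $C$ met below. By induction, every $X_n$ is defined and satisfies
\begin{equation}\label{EQ_ball}
\|jX_n\|_{0,1}\leq\eps.
\end{equation}
By Lemma \ref{Lemma_homotopy} and \eqref{EQ_Lip},
\[\|X_{n+2}-X_{n+1}\|_{0,1}\leq C\eps\|X_{n+1}-X_n\|_{0,1}\leq\tfrac12\|X_{n+1}-X_n\|_{0,1}.\]
So by (N1), the $X_n$ converge uniformly on $U$ to a vector field $X$.

To see that $X$ is smooth, combine Lemma \ref{Lemma_homotopy} with \eqref{EQ_low} and \eqref{EQ_high}. For $k\geq1$ we get,
with new increasing functions $K'_k$,
\[\|jX_{n+1}\|_{k,1}\leq C\eps\|jX_n\|_{k,1}+K'_k\big(\|jX_n\|_{k-1,1}\big).\]
As $C$ does not depend on $k$, the single condition $C\eps\leq1/2$ serves for all $k$. If $\|jX_n\|_{k-1,1}\leq M_{k-1}$ for all
$n$ and $x$, then $\|jX_n\|_{k,1}\leq M_k:=2K'_k(M_{k-1})$ for all $n$ and $x$. Starting from \eqref{EQ_ball}, we obtain such a
bound for every $k$. Since $X_n(x)=\widehat{X}_n(x,p_0)$, (N1) shows that the $X_n$ are bounded in $C^k(V\cap U)$ for every
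$k$. By Arzel\`a--Ascoli, $X$ is smooth and $X_n\to X$ with all derivatives on compact subsets of $U$. In particular
$\|jX\|_{0,1}\leq\eps$. Also $\|h_1Q(X_n)-h_1Q(X)\|_{0,1}\leq C\eps\|X_n-X\|_{0,1}\to0$, so
\begin{equation}\label{EQ_fixed}
X=-h_1Q(X).
\end{equation}

Let $\psi$ be the map associated with $X$. Since $|jX|\leq C\eps$ and $R(y)=y$ on $M$, it satisfies (i).

For (ii), assume that $jZ$ vanishes on the leaf $S$. If $jX_n$ vanishes on $S$, then so does $jQ(X_n)$, by \eqref{EQ_jQ} and
because $z_0(y,0)=jZ(y)$. Lemma \ref{Lemma_homotopy} with $k=0$, applied at the points of $S$, shows that $jX_{n+1}$ vanishes on
$S$. Hence $jX|_S=0$, which gives (ii).

\subsection{The Jacobi identity}
It remains to prove (iii). Write $F:=F(X)$ and $Q:=Q(X)$. By \eqref{EQ_fixed}, the homotopy formula and $d_\pi^2=0$,
\begin{equation}\label{EQ_coexact}
F=Q-d_\pi h_1Q=h_2d_\pi Q=h_2d_\pi F.
\end{equation}

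Assume that $\tpi$ is Poisson near $\psi(S)$. Denoting its bracket by $\{\cdot,\cdot\}^\sim$, we have
\begin{align*}
\{\psi^a,\Phi^{bc}\}&=\{\psi^a,\{\psi^b,\psi^c\}\}-\{\psi^a,\tpi^{bc}\circ\psi\},\\
\Phi(d\tpi^{ab},dy^c)&=-\{\psi^c,\tpi^{ab}\circ\psi\}-\{\{y^a,y^b\}^\sim,y^c\}^\sim\circ\psi.
\end{align*}
By the Jacobi identities of $\pi$ and $\tpi$, the cyclic sums of these two lines agree on $S$. That is, on $S$,
\[\sum_{\mathrm{cyc}}\sum_i\Big(\partial_i\psi^a\,H_i\Phi^{bc}-\big((\partial_i\tpi^{ab})\circ\psi\big)\,\Phi^{ic}\Big)=0.\]
We compare this with \eqref{EQ_d2}. By (i) and $\|Z\|_{C^1}\leq\eps$, the coefficients satisfy
\[|\partial_i\psi^a-\partial_iy^a|\leq C\eps,\qquad|(\partial_i\tpi^{ab})\circ\psi-\partial_i\pi^{ab}|\leq C\eps.\]
Inverting $\Pi_y$ on $\wedge^2T_{\psi(y)}M$ gives $\Phi=F+B(y,X)F$, where $B$ is smooth, independent of $Z$, and $B(y,0)=0$.
Since $|jX|\leq C\eps$, it follows that
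\[|\Phi-F|+|H(\Phi-F)|\leq C\eps\big(|F|+|HF|\big).\]
Subtracting the vanishing sum from \eqref{EQ_d2}, we conclude that $|d_\pi F|\leq C\eps(|F|+|HF|)$ on $S$. Therefore, at each
$x\in S$, \eqref{EQ_coexact}, Lemma \ref{Lemma_homotopy} and (N2) give
\[\|F\|_{0,1}\leq C\|d_\pi F\|_{0,0}\leq C\eps\|F\|_{0,1}\leq\tfrac12\|F\|_{0,1}.\]
So $F$, and with it $\Phi$, vanishes on $S$. This proves (iii), and Theorem \ref{Thm_tech}. \qed

\appendix

\section{Invariant neighborhoods}

The following facts are standard.

\begin{lemma}\label{Lemma_groupoid}
Let $\G\rightrightarrows M$ be a Hausdorff Lie groupoid with compact connected $s$-fibers.
\begin{enumerate}[(1)]
\item The map $s$ has local trivializations in which the unit section is constant.
\item The saturation $t(s^{-1}(K))$ of a compact set $K$ is compact.
\item Every neighborhood of a compact invariant set $K$ contains the closure of an invariant, relatively compact, open
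neighborhood of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates centered at $x_0\in M$, and let $P:=s^{-1}(x_0)$. Using a partition of unity, lift the coordinate vector
fields along $s$ to vector fields $\xi_a$ tangent to the unit section. Let $\tau(x,p)$ be the image of $p\in P$ under the
time-one flow of $\sum_ax_a\xi_a$. As $P$ is compact, for a small ball $V$ this defines an open embedding $\tau:V\times P\to\G$,
with $s(\tau(x,p))=x$ and $\tau(x,1_{x_0})=1_x$. The set $\tau(\{x\}\times P)$ is open and compact in the connected Hausdorff
space $s^{-1}(x)$, so it is the whole fiber. This proves (1).

It follows that $s$ is proper, which gives (2). For (3), let $U_0$ be an open neighborhood of $K$ whose closure is compact
and lies in the given neighborhood. The union of the orbits contained in $U_0$ is $M\setminus s(t^{-1}(M\setminus U_0))$. It is
invariant, it contains $K$, and it is open because $s$ is a closed map.
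\end{proof}

\section{The homotopy operators}\label{app_homotopy}

We use the Hodge theorem in the following classical form. It combines the Hodge decomposition \cite[Ch.~5, \S8]{TayI} with
the $L^q$-continuity of a parametrix \cite[Ch.~13, \S\S5--6]{TayIII}.

\begin{startheorem}
Let $P$ be a closed Riemannian manifold with $H^2(P;\R)=0$. For all $\ell\in\mathbb{Z}$ and $1<q<\infty$, the Laplacian
$\Delta=dd^*+d^*d$ on $2$-forms is an isomorphism $W^{\ell+2,q}\to W^{\ell,q}$.
\end{startheorem}

\begin{proof}[Proof of Lemma \ref{Lemma_homotopy}]
Right translations identify $\ker ds$ with the pullback of $T^*M$ by $t$. They therefore identify $\X^\bullet(U)$ with the
right-invariant forms along the $s$-fibers over $U$, and $d_\pi$ with the fiberwise de Rham differential \cite{WX}. A metric on
$T^*M$ induces metrics on the $s$-fibers for which the right translations are isometries. As in \cite{Mar}, define on each
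$s$-fiber
\[h_1:=d^*\Delta^{-1},\qquad h_2:=\Delta^{-1}d^*,\]
where $\Delta$ acts on $2$-forms. Since $\Delta$ commutes with $d^*d$, we have $dh_1+h_2d=\Id$.

In a trivialization, $d^*$ and $\Delta$ are differential operators on $P$ whose coefficients are smooth on
$\overline{V}\times P$. As bounded operators between Sobolev spaces, they thus depend smoothly on $x$. So does $\Delta^{-1}$,
because inversion is a smooth map on the isomorphisms between two Banach spaces. Hence $h_1$ and $h_2$ are smooth families of
bounded operators $W^{\ell,q}\to W^{\ell+1,q}$, for every $\ell\geq0$. In particular they preserve forms that are jointly smooth
on $(V\cap U)\times P$. They also commute with right translations, these being isometries. So they define linear maps on
multivector fields over $U$, which satisfy $d_\pi h_1+h_2d_\pi=\Id$.

The function $\widehat{F}$ and the invariant form corresponding to $F$ are obtained from each other by smooth bundle maps over
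$\overline{V}\times P$. Hence $\widehat{h_iF}=L\widehat{F}$, where $L=(L_x)_{x\in\overline{V}}$ is again a smooth family of
bounded operators $W^{\ell,q}\to W^{\ell+1,q}$ for every $\ell\geq0$. The case $\ell=0$ gives the first estimate.

For the second, let $u:=\widehat{F}$ and $v:=\widehat{h_1F}=Lu$, so that $D_av=LD_au+(D_aL)u$. Then
\[\|jh_1F\|_{k,1}\lesssim\|v\|_{k,2}+\sum_a\|D_av\|_{k,1}\lesssim\|u\|_{k,1}+\sum_a\|D_au\|_{k,0}\lesssim\|jF\|_{k,0}.\]
The outer steps use (N3) and \eqref{EQ_Leibniz}, and the middle step is \eqref{EQ_Leibniz} for $L$ and $D_aL$.
\end{proof}

\end{document}
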